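\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\od}{\overline{\delta}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Coloured diagrams]{Decomposition numbers for the cyclotomic
Brauer algebras via coloured diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C30, 16G10}

\begin{abstract}
We give a short proof of the theorem of Bowman, Cox and De Visscher
which reduces the representation theory of the cyclotomic Brauer
algebra to that of classical and walled Brauer algebras. The proof
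rests on one change of basis, and is valid in any characteristic not
dividing the order of the cyclic group.
\end{abstract}
\maketitle

\section*{Introduction}

Schur--Weyl duality pairs the orthogonal group with the Brauer algebra,
and the general linear group, acting on mixed tensor space, with the
walled Brauer algebra. In characteristic zero the decomposition numbers
of both algebras are known \cite{mar,cdv}. Labelling the strands of
Brauer diagrams by a cyclic group of order $m$ produces the cyclotomic
Brauer algebra $B^m_n$ of H\"aring-Oldenburg \cite{ho}.

Bowman, Cox and De Visscher \cite{bcd} proved that certain idempotent
subalgebras of $B^m_n$ are tensor products of classical and walled
Brauer algebras, and that decomposition numbers, homomorphisms and
extensions can be computed in these subalgebras. They define their
isomorphism on generators. To transfer the representation theory they
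construct a tower of recollement, prove signed branching rules,
restrict the standard modules to the complex reflection group, and
apply the theory of quasi-hereditary algebras from \cite{don}.

We prove their theorem without these tools. We label the strands by the
primitive idempotents of the cyclic group algebra in place of the group
elements. In the resulting basis the nodes are coloured, and a product
vanishes unless the colours match. The isomorphism is then a bijection
between bases (Theorem \ref{isom}), and the same bijection factorises
the standard modules. This yields the decomposition numbers,
homomorphisms and extension groups (Theorems \ref{dec}, \ref{hom} and
\ref{ext}), with no restriction on the characteristic except that $m$
be invertible.

Our statements carry two hypotheses which are absent from \cite{bcd},
and we show that neither can be avoided. The loop parameters must be
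symmetric, as otherwise the multiplication is not associative. Also,
the comparison of extension groups holds if and only if no tensor
factor is of one of two degenerate types. The other results need no
such exclusion.

The idempotents and the signed parameters are those of \cite{bcd}.
Passing to characters of the cyclic group is the familiar method for
Yokonuma--Hecke algebras and their quotients \cite{jp,cp}. Coloured
diagram algebras go back at least to the bubble algebra \cite{gm};
Hmaida \cite{hm} studies their truncations to tensor products, and Liu
and Luan \cite{ll} use two-colour Brauer diagrams to decide
semisimplicity. Our use of diagrams with rows of unequal length is in
the spirit of \cite{ss}, and our method of comparing extension groups
is standard in the theory of idempotent ideals \cite{apt}.

The unoriented algebra is treated in an Appendix. Numbered references
to \cite{bcd} are to the arXiv version.

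\section{Cyclotomic Brauer algebras}

In this section we recall the algebras to be compared. Let $k$ be an
algebraically closed field of characteristic $p\geq0$ in which $m$ is
invertible, and let $\xi\in k$ be a primitive $m$th root of unity. Put
$C=\ZZ/m\ZZ$, and write $t^q$ ($q\in C$) for the group basis of $kC$.

\subsection{}\textbf{Definitions}

A \emph{Brauer diagram} of type $(n,s)$ is a pairing of $n$ northern
and $s$ southern nodes. Each pair is a \emph{strand}. It is a
\emph{through strand} if it meets both rows, and a northern or southern
\emph{arc} otherwise. In a \emph{labelled diagram} every strand has an
orientation and a label $t^q$, and reversing a strand while inverting
its label does not change the diagram. Let $B_{n,s}$ be the vector
space with basis the labelled diagrams of type $(n,s)$.

Fix $\delta=(\delta_q)_{q\in C}\in k^m$ with $\delta_q=\delta_{-q}$.
To multiply diagrams $x\in B_{n,s}$ and $y\in B_{s,j}$, place $x$ above
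$y$, orient each component, and multiply the labels along it. Then
replace each closed loop labelled $t^q$ by the scalar $\delta_q$. The
orientations chosen do not matter, and so this product is associative.
The \emph{cyclotomic Brauer algebra} is $B^m_n=B_{n,n}$. Its diagrams
without arcs span the group algebra $H^m_n$ of $C\wr\Sigma_n$. The
\emph{signed parameters} are
\[
\od_r=\frac1m\sum_{q\in C}\xi^{qr}\delta_q=\od_{-r}\qquad(r\in C).
\]
They all vanish only if $\delta=0$.

\begin{rem}
In \cite{bcd} the parameter $\delta$ is arbitrary, and loops are
oriented by a fixed rule. For $n\leq1$ there are no loops, while for
$n\geq2$ associativity forces $\delta_q=\delta_{-q}$. To see this, let
$e_q$ have a northern and a southern arc on the first two nodes, with
all other strands vertical. Its only non-trivial label is $t^q$ on the
northern arc, oriented so that $e_0e_q=\delta_qe_0$. If $\sigma$ is the
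transposition $(1,2)$ then
$\delta_qe_0=(e_0\sigma)e_q=e_0(\sigma e_q)=e_0e_{-q}=\delta_{-q}e_0$.
\end{rem}

\subsection{}\textbf{The classical and walled cases}

Taking $m=1$ and $\delta_0=\gamma$ gives the classical Brauer algebra
$B(n,\gamma)$. Divide each row into two \emph{sides}, of $a$ and $b$
nodes. A diagram is \emph{walled} if every through strand stays on one
side and every arc joins the two sides. These diagrams span the walled
Brauer algebra $WB(a,b,\gamma)\subseteq B(a+b,\gamma)$.

\section{Coloured diagrams and idempotent subalgebras}

In this section we change basis, and read off the structure of the
idempotent subalgebras.

\subsection{}\textbf{The coloured basis}

The elements
\[
T^r=\frac1m\sum_{q\in C}\xi^{qr}t^q\qquad(r\in C)
\]
are orthogonal idempotents which sum to $1$ and form a basis of $kC$.
By multilinearity we may use them as labels. Reversing a strand then
exchanges $T^r$ and $T^{-r}$, and a loop labelled $T^r$ has value
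$\od_r$.

\begin{defn}
A \emph{coloured diagram} is a Brauer diagram with a colour in $C$ at
each node, such that the ends of a through strand have equal colours
and the ends of an arc have colours summing to zero. We regard it as an
element of $B_{n,s}$ as follows. Orient the strands arbitrarily. Label
a strand by $T^r$ if it points downwards at a node of colour $r$, and
by $T^{-r}$ if it points upwards there.
\end{defn}

A through strand points the same way at its two ends, and an arc points
in opposite ways. So both ends prescribe the same label, and the
element obtained is independent of the orientations. We write $x^*$ for
the coloured diagram obtained by turning $x$ upside down, each node
keeping its colour.

\begin{lem}\label{basis}
The coloured diagrams of type $(n,s)$ form a basis of $B_{n,s}$. A
product $xy$ of coloured diagrams is zero unless the southern colours
of $x$ agree with the northern colours of $y$. If they agree then each
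loop meets only the colours $\pm r$ for some $r$, and $xy$ is the
concatenation of $x$ and $y$ with each such loop replaced by $\od_r$.
\end{lem}

\begin{proof}
The labellings of a fixed oriented Brauer diagram span a tensor product
of copies of $kC$, one for each strand. Its colourings give the basis
of this space consisting of pure tensors in the $T^r$.

Now place $x$ above $y$ and orient each component. Suppose that a
middle node has colour $r$ in $x$ and $r'$ in $y$. The two strands
meeting there are labelled $T^r,T^{r'}$ or $T^{-r},T^{-r'}$, and so
$xy=0$ if $r\neq r'$. If the colours agree at every middle node, then
all strands in a component carry the same idempotent, which is
therefore the label of the component.
\end{proof}

\subsection{}\textbf{The subalgebras $B_\omega$}

An \emph{$m$-composition} of $n$ is a tuple
$\omega=(\omega_r)_{r\in C}$ of non-negative integers with sum $n$. A
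row is \emph{coloured by $\omega$} if its first $\omega_0$ nodes have
colour $0$, the next $\omega_1$ have colour $1$, and so on. Let
$\pi_\omega$ be the identity diagram with both rows coloured by
$\omega$. This is the idempotent of \cite[Definition 2.2.2]{bcd}. We
set $B_\omega=\pi_\omega B^m_n\pi_\omega$ and
\[
A_r(\omega)=
\begin{cases}
B(\omega_r,\od_r)&\text{if $r=0$ or $r=m/2$,}\\
WB(\omega_r,\omega_{m-r},\od_r)&\text{if $0<r<m/2$.}
\end{cases}
\]
Products and tensor products indexed by $r$ will run over the integers
$0\leq r\leq m/2$. We can now prove \cite[Theorem 5.4.2]{bcd}.

\begin{thm}\label{isom}
For every $m$-composition $\omega$ we have
$B_\omega\cong\bigotimes_rA_r(\omega)$.
\end{thm}

\begin{proof}
By Lemma \ref{basis}, the diagrams with both rows coloured by $\omega$
form a basis of $B_\omega$. A strand with one end of colour $\pm r$ has
its other end of colour $\pm r$. So such a diagram amounts to an
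independent choice, for each $0\leq r\leq m/2$, of a diagram on the
nodes of colour $\pm r$, which we call its \emph{$r$-part}. If $r=-r$
in $C$, the colouring places no condition on the $r$-part. Otherwise it
says exactly that the $r$-part is walled, the two sides being the
colours $r$ and $-r$. By Lemma \ref{basis} the parts multiply
independently, and a loop in the $r$-part has value $\od_r$.
\end{proof}

\section{Standard modules for $B^m_n$}

In this section we apply the same decomposition to the standard
modules. From now on we fix $n$, write $B=B^m_n$, and assume as in
\cite{bcd} that $\delta\neq0$ if $n$ is even. Modules are finite
dimensional.

\subsection{}\textbf{Construction and factorisation}

Let $\Lambda(m,n)$ be the set of tuples of partitions
$\lambda=(\lambda^r)_{r\in C}$ of total size $n-2l$ for some $l\geq0$,
and let $|\lambda|$ be the $m$-composition $(|\lambda^r|)_{r\in C}$.
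Throughout, $\nu$ denotes an $m$-composition of $s=n-2l$ for some
$l\geq 0$. We write $\nu\preceq\omega$ if $\omega$ is obtained from
$\nu$ by repeatedly adding a pair of nodes of colours $r$ and $-r$,
where $r$ may vary. We put
$\Lambda_\omega=\{\lambda\in\Lambda(m,n):|\lambda|\preceq\omega\}$.

The diagrams without arcs in $B_\nu$ form the Young subgroup
$\Sigma_\nu=\Sigma_{\nu_0}\times\dots\times\Sigma_{\nu_{m-1}}$. If
$|\lambda|=\nu$, let $S(\lambda)$ be the outer tensor product of the
Specht modules $S(\lambda^r)$. For $j\geq0$ let
$P_j(\nu)=B_{j,s}\pi_\nu$, let $K_j(\nu)$ be the span of the coloured
diagrams in $P_j(\nu)$ having a southern arc, and set
\[
W_j(\nu)=P_j(\nu)/K_j(\nu),\qquad
\Delta_j(\lambda)=W_j(\nu)\otimes_{k\Sigma_\nu}S(\lambda).
\]
Southern arcs survive left multiplication. Hence each element of
$B_{i,j}$ gives a map $\Delta_j(\lambda)\to\Delta_i(\lambda)$, and in
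particular $\Delta_j(\lambda)$ is a $B^m_j$-module. The coloured
diagrams without southern arcs give a basis of $W_j(\nu)$, which
$\Sigma_\nu$ permutes freely on the right.

The $\Delta_n(\lambda)$ are the \emph{standard modules} of
\cite[Section 3.1]{bcd}. Indeed, a labelled diagram without southern
arcs consists of a set of labelled northern arcs and an element of
$C\wr\Sigma_s$, and $H^m_s\pi_\nu\otimes_{k\Sigma_\nu}S(\lambda)$ is
the Specht module for $H^m_s$, indexed as in \cite[(2.3.1)]{bcd}.

The same construction with classical or walled diagrams gives the usual
standard (cell) modules for $A_r(\omega)$. We write
$\Delta^\omega_r(\mu)$ for the one labelled by $\mu^r$ in the classical
case, and by $(\mu^r,\mu^{m-r})$ in the walled case. It is zero if this
is not a label for $A_r(\omega)$.

\begin{prop}\label{standard}
Let $\omega$ be an $m$-composition of $j$. Under Theorem \ref{isom} we
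have
\[
\pi_\omega\Delta_j(\mu)\cong\bigotimes_r\Delta^\omega_r(\mu),
\]
and this is non-zero if and only if $|\mu|\preceq\omega$.
\end{prop}

\begin{proof}
A diagram has no southern arc if and only if none of its $r$-parts has
one. So taking $r$-parts identifies the bimodule $\pi_\omega W_j(|\mu|)$
with the tensor product of its classical and walled counterparts. The
algebra $k\Sigma_{|\mu|}$ and the module $S(\mu)$ factorise in the same
way. Finally, $\pi_\omega W_j(|\mu|)$ contains a diagram precisely when
$|\mu|\preceq\omega$.
\end{proof}

\begin{lem}\label{filt}
The $B$-module $K_n(\nu)$ has a filtration with quotients of the form
$W_n(\nu')$, where $\nu'\preceq\nu$.
\end{lem}

\begin{proof}
Sort the coloured diagrams in $K_n(\nu)$ by their set $\alpha$ of
southern arcs. Left multiplication can only enlarge $\alpha$, so
listing the sets in order of decreasing size gives a filtration.
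Deleting the arcs in $\alpha$ identifies the corresponding quotient
with $W_n(\nu')$, where $\nu'$ colours the remaining southern nodes.
\end{proof}

\subsection{}\textbf{Truncation}

Call $\omega$ \emph{degenerate} if some factor $A_r(\omega)$ has the
form $B(2a,0)$ or $WB(a,a,0)$ with $a\geq1$.

\begin{lem}\label{retract}
There exist $u\in B_{n,s}\pi_\nu$ and $v\in\pi_\nu B_{s,n}$ with
$vu=\pi_\nu$. If $\nu\preceq\omega$ for a non-degenerate
$m$-composition $\omega$ of $n$, then we may take $u=\pi_\omega u$.
\end{lem}

\begin{proof}
Consider first the addition of one pair of colours $r,-r$ to $\nu$. Let
$u$ be obtained from $\pi_\nu$ by inserting a northern arc with these
colours, keeping the row in order. If $\od_r\neq0$, put
$v=\od_r^{\,-1}u^*$, which closes the arc into a loop. If instead
$\nu_r>0$, obtain $v$ from $u^*$ by exchanging two southern nodes of
colour $r$, one on the arc and one on a through strand; the two arcs
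then join that strand in a zigzag. The case $\nu_{-r}>0$ is symmetric.
In each case $vu=\pi_\nu$.

We now compose such steps. For the first claim, add the same pair $l$
times, choosing $r$ with $\nu_r>0$ or, if $\nu=0$ (so that $n$ is
even), with $\od_r\neq0$. For the second, add the pairs which lead from
$\nu$ to $\omega$. A step can fail only if $\od_r=0$ and there is as
yet no node of colour $\pm r$. But then $A_r(\omega)$ is of the form
$B(2a,0)$ or $WB(a,a,0)$ with $a\geq1$.
\end{proof}

Fix such elements for each $\nu$, with $u=v=\pi_\nu$ if $s=n$. Then
$\ep_\nu=uv$ is an idempotent in $B$, and $x\mapsto uxv$ is an
isomorphism $B_\nu\to\ep_\nu B\ep_\nu$. We view $\ep_\nu M$ as a
$B_\nu$-module for any $B$-module $M$. Multiplication by $u$ and by $v$
gives mutually inverse isomorphisms
\begin{equation}\label{trunc}
B\ep_\nu\cong P_n(\nu)\qquad\text{and}\qquad
\ep_\nu\Delta_n(\mu)\cong\pi_\nu\Delta_s(\mu).
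\end{equation}
In particular $P_n(\nu)$ is projective and is generated by $u$. If
$\nu=|\lambda|$ then $\ep_\nu\Delta_n(\lambda)\cong S(\lambda)$, with
every diagram which has an arc acting as zero.

\section{Decomposition numbers, homomorphisms and extensions}

In this section we transfer the representation theory. Call $\lambda$
\emph{$p$-regular} if all its components are, which is automatic if
$p=0$ or $p>n$. We use three standard facts.

\begin{itemize}
\item[(a)] Heads, Hom spaces and composition multiplicities of outer
tensor products over $k$ may be computed factor by factor.
\item[(b)] If $\lambda$ is $p$-regular then $S(\lambda)$ has a simple
head $D(\lambda)$. Those with $|\lambda|=\nu$ are the simple
$k\Sigma_\nu$-modules, without repetition \cite[Sections 4 and 11]{jam}.
\item[(c)] If $\ep$ is an idempotent and $L$ is a simple module with
$\ep L\neq0$, then $\ep L$ is simple and $[M:L]=[\ep M:\ep L]$ for every
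module $M$ \cite[Chapter 6]{green}.
\end{itemize}

\subsection{}\textbf{Decomposition numbers}

For $\lambda$ $p$-regular and $\nu=|\lambda|$, let $L^\nu_r(\lambda)$ be
the simple head of $\Delta^\nu_r(\lambda)$. Thus
$D(\lambda)\cong\bigotimes_rL^\nu_r(\lambda)$. The next two theorems
contain \cite[Corollary 5.5.2]{bcd}.

\begin{thm}\label{dec}
For $p$-regular $\lambda\in\Lambda(m,n)$ the module $\Delta_n(\lambda)$
has a simple head $L_n(\lambda)$, and these heads are the simple
$B$-modules, without repetition. If $\nu=|\lambda|$, then for all
$\mu\in\Lambda(m,n)$ we have
\[
[\Delta_n(\mu):L_n(\lambda)]
=\prod_r\,[\Delta^\nu_r(\mu):L^\nu_r(\lambda)].
\]
\end{thm}

\begin{proof}
As $u=\ep_\nu u$ generates $P_n(\nu)$, the module $\Delta_n(\lambda)$
is generated by $\ep_\nu\Delta_n(\lambda)\cong S(\lambda)$. Hence a
submodule $U$ is proper if and only if $\ep_\nu U$ lies in the unique
maximal submodule of $S(\lambda)$. The sum of all proper submodules is
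therefore proper. So the head $L_n(\lambda)$ is simple, and
$\ep_\nu L_n(\lambda)\cong D(\lambda)$. Now (c) and (\ref{trunc}) give
\[
[\Delta_n(\mu):L_n(\lambda)]=[\pi_\nu\Delta_s(\mu):D(\lambda)],
\]
and the formula follows from Proposition \ref{standard} and (a).

By the same proposition, $\nu$ is the least composition under $\preceq$
with $\ep_\nu L_n(\lambda)\neq0$. So $L_n(\lambda)$ determines $\nu$
and $D(\lambda)$, and hence $\lambda$.

Finally, let $L$ be any simple module. The identity of $B$ is the sum
of all colourings of the identity diagram, and each of these is
conjugate by a permutation to some $\pi_\omega$. Thus $L$ is a quotient
of some $P_n(\omega)$, and so of some $W_n(\nu)$ by Lemma \ref{filt}.
The non-zero $k\Sigma_\nu$-module $\Hom_B(W_n(\nu),L)$ contains some
$D(\lambda)$, and then $\Hom_B(\Delta_n(\lambda),L)\neq0$ by
adjunction.
\end{proof}

\begin{rem}
For $p=0$ the factors in Theorem \ref{dec} are given in \cite{mar,cdv}.
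The theorem also determines the blocks. Each coloured diagram in $B$ is
uniquely of the form $x\sigma y^*$, where $\sigma\in\Sigma_\nu$ for
some $\nu$, and $x,y$ lie in a fixed set of orbit representatives for
the basis of $W_n(\nu)$. Replacing the $\sigma$ by a cellular basis of
$k\Sigma_\nu$ with cell modules $S(\lambda)$ makes $B$ cellular with
cell modules $\Delta_n(\lambda)$. By \cite[(3.9.8)]{gl}, the blocks are
therefore given by the equivalence relation generated by the pairs
$(\lambda,\mu)$ for which every factor in Theorem \ref{dec} is
non-zero.
\end{rem}

\subsection{}\textbf{Homomorphisms}

\begin{thm}\label{hom}
If $\lambda,\mu\in\Lambda(m,n)$ and $\nu=|\lambda|$, then
\[
\Hom_B(\Delta_n(\lambda),\Delta_n(\mu))\cong
\bigotimes_r\Hom_{A_r(\nu)}(\Delta^\nu_r(\lambda),\Delta^\nu_r(\mu)).
\]
\end{thm}

\begin{proof}
Let $Y=\pi_\nu\Delta_s(\mu)$, and let $I\subset B_\nu$ be the ideal
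spanned by the diagrams with arcs. Put
\[
Z=\{y\in Y:K_n(\nu)y=0\},\qquad Z'=\{y\in Y:Iy=0\}.
\]
By (\ref{trunc}), the homomorphisms $P_n(\nu)\to\Delta_n(\mu)$
correspond bijectively to the elements $y\in Y$, via $x\mapsto xy$. So
by adjunction the left-hand side is $\Hom_{k\Sigma_\nu}(S(\lambda),Z)$.
By Proposition \ref{standard} and (a), the right-hand side is
$\Hom_{B_\nu}(S(\lambda),Y)=\Hom_{k\Sigma_\nu}(S(\lambda),Z')$. It
remains to show that $Z=Z'$.

We have $I=vuI\subseteq vK_n(\nu)$, and so $Z\subseteq Z'$. Conversely,
let $y\in Z'$. Every diagram in $K_n(\nu)$ has the form $xc$, where
$c\in\pi_{\nu'}B_{s-2,s}\pi_\nu$ consists of one southern arc and $s-2$
non-crossing through strands. As $c^*c\in I$, we have $c^*(cy)=0$. Now
$c^*$ acts on the basis of $\pi_{\nu'}W_{s-2}(|\mu|)$ by inserting a
northern arc, and so maps it bijectively onto a union of
$\Sigma_{|\mu|}$-orbits in the basis of $W_s(|\mu|)$. This is a split
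injection of right modules, so $c^*$ is injective on
$\pi_{\nu'}\Delta_{s-2}(\mu)$. Hence $cy=0$, and $y\in Z$.
\end{proof}

\subsection{}\textbf{Extensions}

\begin{thm}\label{ext}
Let $\omega$ be a non-degenerate $m$-composition of $n$. If $X$ has a
filtration by modules $\Delta_n(\lambda)$ with
$\lambda\in\Lambda_\omega$, then
\[
\Ext^i_B(X,Y)\cong\Ext^i_{B_\omega}(\pi_\omega X,\pi_\omega Y)
\]
for all $B$-modules $Y$ and all $i\geq0$.
\end{thm}

\begin{proof}
Let $\mathcal P$ be the class of summands of finite direct sums of
copies of $B\pi_\omega$. By Lemma \ref{retract} it contains $P_n(\nu)$
for all $\nu\preceq\omega$. Let $\mathcal F$ be the class of modules
filtered by modules $W_n(\nu)\otimes_{k\Sigma_\nu}M$, with
$\nu\preceq\omega$ and $M$ arbitrary.

We claim that every $X\in\mathcal F$ is a quotient of a module in
$\mathcal P$ with kernel in $\mathcal F$. By the horseshoe lemma we may
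take $X=W_n(\nu)\otimes_{k\Sigma_\nu}M$. Write $M=(k\Sigma_\nu)^d/M'$.
Since $W_n(\nu)$ is free over $k\Sigma_\nu$, the kernel of
$P_n(\nu)^d\to W_n(\nu)^d\to X$ has the submodule $K_n(\nu)^d$, with
quotient $W_n(\nu)\otimes_{k\Sigma_\nu}M'$. It lies in $\mathcal F$ by
Lemma \ref{filt}, which proves the claim.

Iterating, we obtain a projective resolution $Q_\bullet$ of $X$ with
terms in $\mathcal P$, and $\pi_\omega Q_\bullet$ is a projective
resolution of $\pi_\omega X$. The restriction map
$\Hom_B(Q,Y)\to\Hom_{B_\omega}(\pi_\omega Q,\pi_\omega Y)$ is bijective
for $Q=B\pi_\omega$, and hence for all $Q\in\mathcal P$. Taking
cohomology gives the result.
\end{proof}

For such $\omega$, the case $i=0$ and Proposition \ref{standard} show
that $\pi_\omega L_n(\lambda)\neq0$ if and only if
$\lambda\in\Lambda_\omega$. Thus $\pi_\omega$ is the idempotent attached
in \cite{bcd} to the co-saturated set $\Lambda_\omega$, and by (c) it
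preserves all multiplicities of these simple modules.

\begin{rem}
In \cite[Proposition 5.3.2]{bcd} the conclusion of Theorem \ref{ext} is
stated for all $\omega$. However, it fails for every degenerate
$\omega$, already when $i=0$. Let $A_r(\omega)$ be $B(2a,0)$ or
$WB(a,a,0)$ with $a\geq 1$, and obtain $\nu\preceq\omega$ by deleting
all nodes of colour $\pm r$. Any product of coloured diagrams from
$\pi_\nu B_{s,n}\pi_\omega$ and $\pi_\omega B_{n,s}\pi_\nu$ contains a
loop of value $\od_r=0$, and so $\ep_\nu B\pi_\omega B\ep_\nu=0$. Take a
$p$-regular $\lambda$ with $|\lambda|=\nu$. As $L_n(\lambda)$ is simple
and $\ep_\nu L_n(\lambda)\neq0$, we must have
$\pi_\omega L_n(\lambda)=0$. Yet
$\Hom_B(\Delta_n(\lambda),L_n(\lambda))\neq0$. This happens, for
example, when $m=n=2$, $\delta=(1,-1)$ and $\omega=(2,0)$.
\end{rem}

\section{Appendix: The unoriented algebra}

The algebra $\tilde B^m_n$ of \cite[Appendix]{bcd} is defined in the
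same way, except that strands have no orientation and $\delta$ need not
be symmetric. Here a coloured diagram has the same colour $r$ at both
ends of each strand, and that strand is labelled $T^r$. Lemma
\ref{basis} holds with the same proof, each loop now having a single
colour. Sections 2.2, 3 and 4 use the multiplication only through this
lemma. They therefore remain valid if the colour $-r$ is replaced by
$r$ throughout, with $r$ running over all of $C$ and
$A_r(\omega)=B(\omega_r,\od_r)$. In particular
\[
\pi_\omega\tilde B^m_n\pi_\omega\cong
\bigotimes_{r\in C}B(\omega_r,\od_r),
\]
and Theorems \ref{dec}, \ref{hom} and \ref{ext} hold with these
factors.

\end{document}
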